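\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title[Speed of Spread by a Linear Estimate]
{The Speed of Spread for Fractional Reaction-Diffusion Equations by a Linear Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Engler's theorems on the equation $\partial_t u+Au=g(u)$, where $-A$ generates a possibly skewed stable process of index $\alpha\in(0,2)$. These theorems give conditions on a non-negative $g$ under which front-like data spread with unbounded speed, and they bound the speed when $g'(0)<0$. Both are deduced here from one application of Gronwall's inequality. No travelling wave is constructed, no comparison principle is invoked, and the stable density never appears. For the bound on the speed it suffices that $g<0$ near $0$. The same estimate also yields the algebraic rate of acceleration that is known to be optimal for the fractional Laplacian.
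\end{abstract}

\maketitle

\section{Introduction}

For the classical equation $\partial_tu-\partial_x^2u=g(u)$ with a logistic reaction term, a population that initially occupies the right half axis invades the left one at a finite asymptotic speed. This goes back to \cite{kpp} and was extended to general reaction terms in \cite{aw}. Long jumps can destroy this behavior, and whether they do depends on the size of $g$ at low densities.

\smallskip
The subject of this note is the equation
\begin{equation}\label{rde}
\partial_tu(x,t)+Au(x,t)=g(u(x,t)),\qquad x\in\R,\ t>0,
\end{equation}
with $g(0)=g(1)=0$. The operator $A$ depends on an order $\alpha\in(0,2)$ and a skewness $\beta\in(-1,1)$ through its symbol
\begin{equation}\label{symbol}
p(\xi)=|\xi|^\alpha e^{-i\frac\pi2\rho\,\mathrm{sign}(\xi)},\qquad
\rho=\begin{cases}\alpha\beta&(\alpha\le1)\\(\alpha-2)\beta&(\alpha>1).\end{cases}
\end{equation}
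The choice $\beta=0$ gives the fractional Laplacian.

\smallskip
Engler \cite{engler} proved that the speed of spread is unbounded for large classes of non-negative $g$, and that it is finite if $g'(0)<0$. For $\alpha>1$ his condition is $g(\zeta)\ge c_0\zeta^\gamma$ near $0$, with $\gamma<\alpha/(\alpha-1)$. He shows that the stable distribution function $F$ generates travelling waves for a two parameter family of reaction terms, built from $F'$ and $F^{-1}$. These are analyzed with the asymptotics of the stable density and fitted below or above $g$ in four cases. Two comparison theorems, one of them for step data, complete the argument. This is the simplest earlier proof of the full statements that I know.

\smallskip
More is known for symmetric operators. Logistic growth leads to exponential spreading \cite{cr}, and $\gamma=\alpha/(\alpha-1)$ is the exact threshold for the existence of fronts \cite{gh}. If $g(\zeta)$ is comparable to $\zeta^\gamma$ near $0$, with $\gamma>1$ and $(\alpha-1)(\gamma-1)<1$, level sets move like $t^{\gamma/(\alpha(\gamma-1))}$. The upper bound is proved in \cite{cgz}, following work on integrable kernels in \cite{ac}. The lower bound is proved in \cite{zz} and \cite{bcl}, by constructing accelerating subsolutions and estimating the singular integral operator on them. For bistable $g$, bounds on the speed can also be drawn from existence theorems for fronts; see \cite{chmaj}, and \cite{ak} for skewed operators with $\alpha>1$.

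\medskip
The proof given here rests on a linear bound for the amount by which $u$ falls short of a level $y(t)$ that does not depend on $x$. To obtain unbounded speed at a time $t$, the reaction is discarded until a time $t-T$ with $T=o(t)$, and from then on $g$ is replaced by a straight line under its graph. To obtain finite speed, the same bound is applied to $-u$.

\smallskip
The ingredients have precedents. An affine minorant of $g$, used for a logarithmically long time, is the basis of a non-extinction criterion of Alfaro, Ducrot and Kang \cite[Section 5]{adk}; see also \cite{adf} for the Laplacian. Corollary \ref{cor} a) below is a version of that device. A period of free diffusion followed by a period of growth is used for the hair trigger effect in \cite{zlatos} and \cite[Section 6.2]{alfaro}, and the free solution serves as a lower bound in \cite{engler,cgz}. Averaging a solution against the backward kernel is Fujita's method \cite{fujita}, and iterating a time one map is standard since \cite{weinberger}. The contribution of this note is the observation that the line may be chosen to depend on the final time, and that a single growth step then replaces the construction of a moving profile.

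\smallskip
The linear estimate is derived in section 2. The theorems are stated and proved in section 3. Section 4 records the textbook facts that are used; nothing else is taken from the literature.

\section{A Linear Estimate}

Let $F$ be the distribution function of the stable law with characteristic function $e^{-p(\xi)}$. The free equation $\partial_tu+Au=0$ is solved by the semigroup
\[
S(t)\varphi(x)=\int_\R\varphi(x-t^{1/\alpha}\eta)\,dF(\eta).
\]
It preserves order and constants, and
\begin{equation}\label{step}
S(t)\one_{[d,\infty)}(x)=F\big((x-d)t^{-1/\alpha}\big)\qquad(t>0).
\end{equation}
In this section $g:\R\to\R$ is any function with Lipschitz constant $L$. We write $u(t)=u(\cdot,t)$ and $z^+=\max(z,0)$. As in \cite{engler}, solutions are mild solutions (see section 4), so that
\begin{equation}\label{mild}
u(r)=S(r)u(0)+\int_0^rS(r-\sigma)g(u(\sigma))\,d\sigma .
\end{equation}
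Applying $S(t-r)$ to this formula and differentiating gives
\begin{equation}\label{identity}
\frac{d}{dr}\,S(t-r)u(r)=S(t-r)g(u(r))\qquad(0\le r\le t).
\end{equation}

\begin{lemma}\label{key}
Let $\lambda\ge0$ and $y\in C^1([0,T])$ satisfy
\begin{equation}\label{line}
g(\zeta)\ge y'(r)+\lambda\big(\zeta-y(r)\big)\qquad\text{for }0\le r\le T,\ \zeta\le y(r).
\end{equation}
Then for every solution $u$ of \eqref{rde} and every $s\ge0$,
\[
u(s+T)\ge y(T)-e^{\lambda T}S(T)\big(y(0)-u(s)\big)^+ .
\]
\end{lemma}

\begin{proof}
We may take $s=0$. Put $z=y-u$. Then
\[
y'-g(u)+Lz\le(\lambda+L)z^+ .
\]
Where $z\ge0$, this is \eqref{line} with $\zeta=u$. Where $z<0$, \eqref{line} with $\zeta=y$ gives $y'-g(u)\le g(y)-g(u)\le-Lz$. By \eqref{identity}, the $r$-derivative of $e^{Lr}S(t-r)z(r)$ is $e^{Lr}S(t-r)(y'-g(u)+Lz)$. Hence, for $0\le t\le T$,
\[
e^{Lt}z(t)\le S(t)z^+(0)+(\lambda+L)\int_0^te^{Lr}S(t-r)z^+(r)\,dr .
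\]
The right side is non-negative, so $z(t)$ may be replaced by $z^+(t)$ on the left. After applying $S(T-t)$, we find that $m(t)=e^{Lt}S(T-t)z^+(t)$ satisfies
\[
m(t)\le m(0)+(\lambda+L)\int_0^tm(r)\,dr .
\]
Gronwall's inequality, at each fixed $x$, yields $m(T)\le e^{(\lambda+L)T}m(0)$. This says that $z^+(T)\le e^{\lambda T}S(T)z^+(0)$.
\end{proof}

Two choices of $y$ will be needed.

\begin{corollary}\label{cor}
Let $u$ solve \eqref{rde} and let $s\ge0$.

a) Let $0<a<b<\theta<1$ and $\lambda>0$. If $g\ge0$ on $\R$ and $g(\zeta)\ge\lambda(\zeta-a)$ on $[a,\theta]$, then
\[
u(s+T)\ge\theta-\frac1{b-a}\,S(T)\big(b-u(s)\big)^+,\qquad\text{where }\ T=\frac1\lambda\log\frac{\theta-a}{b-a}.
\]

b) If $y'=g(y)$, then for all $T\ge0$
\[
-e^{LT}S(T)\big(y(0)-u(s)\big)^+\le u(s+T)-y(T)\le e^{LT}S(T)\big(u(s)-y(0)\big)^+ .
\]
\end{corollary}

\begin{proof}
For a), take $y(r)=a+(b-a)e^{\lambda r}$. The right side of \eqref{line} is then $\lambda(\zeta-a)$, while $y\le y(T)=\theta$ and $e^{\lambda T}\le1/(b-a)$. In b), condition \eqref{line} holds with $\lambda=L$, which gives the first inequality. The second is the first one for $-u$, $-y$ and the reaction term $-g(-\zeta)$.
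\end{proof}

\section{Unbounded and Finite Speed of Spread}

From now on the hypotheses are those of \cite{engler}. The symbol of $A$ is \eqref{symbol}, the function $g\in C^1([0,1])$ vanishes at $0$ and $1$, and $u$ is the solution of \eqref{rde} whose initial value $u_0$ is continuous and satisfies
\[
0\le u_0\le1,\qquad u_0=0\ \text{on }(-\infty,0),\qquad\lim_{x\to\infty}u_0(x)=1 .
\]
We extend $g$ by zero to a Lipschitz function on $\R$. Corollary \ref{cor} b) with $y\equiv0$ and $y\equiv1$ shows that $0\le u\le1$.

\smallskip
The first result is \cite[Theorem 3.1]{engler}.

\begin{theorem}\label{fast}
Suppose that one of the following conditions holds.

a) $\alpha>1$, $g>0$ on $(0,1)$, and $g(\zeta)\ge c_0\zeta^\gamma$ on $[0,\frac12]$, where $c_0>0$ and $0<\gamma<\frac\alpha{\alpha-1}$.

b) $\alpha=1$ and $g>0$ on $(0,1)$.

c) $\alpha<1$, $g\ge0$ on $(0,1)$, and $g>0$ on $[\frac{1-\beta}2,1)$.

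\noindent Then
\[
\lim_{t\to\infty}\ \inf_{x\ge-ct}u(x,t)=1\qquad\text{for every }c>0 .
\]
\end{theorem}

The proof will account for the three conditions as follows. By time $t$, jumps alone produce a density of about $F(-ct^{1-1/\alpha})$ at the point $-ct$. This tends to $\frac{1-\beta}2$ if $\alpha<1$ and is a positive constant if $\alpha=1$, so in these cases a bounded period of growth is enough. If $\alpha>1$, it is of order $t^{1-\alpha}$. Growth from that level takes a time of about $t^{(\alpha-1)(\gamma-1)}$, and the condition on $\gamma$ says exactly that this is $o(t)$.

\smallskip
The second result contains \cite[Theorem 3.2]{engler}, where $g'(0)<0$ is assumed.

\begin{theorem}\label{slow}
If $g<0$ on $(0,b]$ for some $b\in(0,1)$, then
\[
\lim_{t\to\infty}\ \sup_{x\le-ct}u(x,t)=0\qquad\text{for some }c>0 .
\]
\end{theorem}

No information on the tails of $F$ enters the proof of this theorem.

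\begin{proof}[Proof of Theorem \ref{fast}]
Fix $c>0$ and $\theta<1$ close to $1$, and choose $d$ with $u_0\ge\theta\one_{[d,\infty)}$. Since $g\ge0$, \eqref{mild} gives $u(s)\ge S(s)u_0$. So by \eqref{step}, as soon as $ct\ge d$,
\begin{equation}\label{free}
u(x,s)\ge\ell(t):=\theta F\big(-3ct\,(t/2)^{-1/\alpha}\big)\qquad\text{for }x\ge-2ct,\ s\ge t/2 .
\end{equation}
For large $t$ we now select $a,b,\lambda$ as in Corollary \ref{cor} a), with $b\le\ell(t)$.

\smallskip
In case a) we may assume $\gamma\ge1$, and there is $\kappa>0$ with $g(\zeta)\ge\kappa\zeta^\gamma$ on $[0,\theta]$. Take $b=\ell(t)$, $a=b/2$ and $\lambda=\kappa a^{\gamma-1}$, so that $g(\zeta)\ge\lambda\zeta$ on $[a,\theta]$. The tail bound \eqref{tail} gives $1/a=O(t^{\alpha-1})$. As $(\alpha-1)(\gamma-1)<1$,
\[
T\le\kappa^{-1}a^{1-\gamma}\log(1/a)=O\big(t^{(\alpha-1)(\gamma-1)}\log t\big)=o(t).
\]

In case b), $\ell$ is a positive constant. Take $b=\ell$, $a=b/2$ and $\lambda=\min_{[a,\theta]}g$.

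\smallskip
In case c), $\ell(t)\to\theta F(0)$, and $F(0)=\frac{1-\beta}2$. By continuity, $g>0$ on $[a,1)$ for some $a\in(0,F(0))$. For $\theta>a/F(0)$, fix $b\in(a,\theta F(0))$ and take $\lambda=\min_{[a,\theta]}g$.

\smallskip
In the last two cases $T$ does not depend on $t$. Thus in all three cases $T\le t/2$ for large $t$, $tT^{-1/\alpha}\to\infty$, and $b/(b-a)$ is constant. Put $s=t-T$. Then $(b-u(s))^+\le b\,\one_{(-\infty,-2ct)}$ by \eqref{free}, and Corollary \ref{cor} a) together with \eqref{step} gives
\[
\inf_{x\ge-ct}u(x,t)\ge\theta-\frac b{b-a}\Big(1-F\big(ctT^{-1/\alpha}\big)\Big).
\]
The right side tends to $\theta$ as $t\to\infty$. Now let $\theta\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
The solution of $y'=g(y)$, $y(0)=b$ decreases strictly to $0$. If $u(s)\le b$ on $(-\infty,d)$, then $(u(s)-b)^+\le\one_{[d,\infty)}$, and Corollary \ref{cor} b) gives
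\begin{equation}\label{upper}
u(x,s+T)\le y(T)+e^{LT}F\big((x-d)T^{-1/\alpha}\big)\qquad(x\in\R,\ T>0).
\end{equation}
Choose $D>0$ with $y(1)+e^LF(-D)\le b$. By \eqref{upper} with $T=1$ and induction, $u(n)\le b$ on $(-\infty,-nD)$ for $n=0,1,2,\dots$.

Let $c=D+1$ and $N\ge1$. Write $t\ge N$ as $t=n+T$, with an integer $n\ge0$ and $N\le T<N+1$. If $x\le-ct$, then $x+nD\le-t$. So \eqref{upper} with $s=n$ and $d=-nD$ shows that
\[
\sup_{x\le-ct}u(x,t)\le y(N)+e^{L(N+1)}F\big(-t(N+1)^{-1/\alpha}\big).
\]
Let first $t\to\infty$ and then $N\to\infty$.
\end{proof}

Both theorems are now proved. As a supplement, we show that moving the line during the growth period removes the logarithm from $T$. For $\beta=0$ this recovers the optimal lower bound of \cite{zz,bcl} for the present initial data. Those papers also treat localized data and other symmetric kernels, respectively, which are not considered here.

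\begin{proposition}
Let $0<\alpha<2$, $\gamma>1$ and $q=\frac\gamma{\alpha(\gamma-1)}$. Suppose that $g>0$ on $(0,1)$ and $g(\zeta)\ge c_0\zeta^\gamma$ on $[0,\frac12]$, with $c_0>0$. Then for each $\theta\in(0,1)$ there is $c>0$ such that
\[
\liminf_{t\to\infty}\ \inf_{x\ge-ct^q}u(x,t)\ge\theta .
\]
\end{proposition}

\begin{proof}
Lemma \ref{key} and its proof remain valid for a continuous function $\lambda(r)\ge0$, with $\int_0^T\lambda$ in place of $\lambda T$. Replace $ct$ by $ct^q$ in \eqref{free}. Since $q>1/\alpha$, \eqref{tail} shows for large $t$ that
\[
u(x,s)\ge3a_0:=\tfrac12\theta k(3c)^{-\alpha}t^{-1/(\gamma-1)}\qquad\text{for }x\ge-2ct^q,\ s\ge t/2,
\]
and $3a_0<\theta$. With $\kappa$ as before, define functions of $r$ by
\[
a'=\tfrac12\kappa a^\gamma,\quad a(0)=a_0,\qquad\lambda=\kappa a^{\gamma-1},\qquad y=2a+a^2/a_0 .
\]
Then $y(0)=3a_0$ and $y'=\lambda(y-a)$. The right side of \eqref{line} is again $\lambda(\zeta-a)$, so \eqref{line} holds up to the time $T$ at which $y=\theta$. This happens before $a$ blows up, whence
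\[
T\le\frac{2a_0^{1-\gamma}}{\kappa(\gamma-1)}=Kc^{\alpha(\gamma-1)}t ,
\]
with $K$ independent of $c$ and $t$. Fix $c$ so small that the right side is at most $t/2$. Since $\exp\int_0^T\lambda=(a(T)/a_0)^2\le1/a_0$, the lemma with $s=t-T$ gives
\[
\inf_{x\ge-ct^q}u(x,t)\ge\theta-3\Big(1-F\big(ct^{q-1/\alpha}\big)\Big)\to\theta\qquad(t\to\infty).\qedhere
\]
\end{proof}

\section{Facts About Stable Laws and Mild Solutions}

The following properties of stable laws are classical; see \cite[Chapter 2]{zolo}. For $0<\alpha<2$ and $|\beta|<1$, with $p$ as in \eqref{symbol}, there is a continuous distribution function $F$ with $0<F<1$ and $\int e^{i\xi\eta}\,dF(\eta)=e^{-p(\xi)}$. It satisfies $F(0)=\frac12(1-\rho/\alpha)$, which equals $\frac{1-\beta}2$ if $\alpha<1$. Moreover $x^\alpha F(-x)$ has a positive limit as $x\to\infty$. In particular there is $k>0$ such that
\begin{equation}\label{tail}
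F(-x)\ge kx^{-\alpha}\qquad(x\ge1).
\end{equation}

\smallskip
Let $X$ be the space of bounded, uniformly continuous functions on $\R$ with the supremum norm. The operators $S(t)$ form a strongly continuous contraction semigroup on $X$. A mild solution of \eqref{rde} is a function $u\in C([0,\infty),X)$ that satisfies \eqref{mild}. If $g$ is Lipschitz on $\R$, then $\varphi\mapsto g\circ\varphi$ is Lipschitz on $X$, and the contraction principle gives exactly one mild solution for each initial value in $X$ \cite[Chapter 6, Theorem 1.2]{pazy}. By the semigroup law, $u(s+\cdot)$ is again a mild solution for each $s\ge0$. The solutions in \cite{engler} take values in the subspace of $X$ of functions with limits at $\pm\infty$, so by uniqueness they are the solutions considered here.

\end{document}
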